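# Universal density engineering via inter-condensate dipole-dipole interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an axially untrapped *target* dipolar condensate placed beside a row of trapped *control* condensates. Within the quasi-one-dimensional model, we prove that the target ground state can approximate any prescribed density profile, using finitely many identical controls at suitable positions. The result includes the back-action on the controls and extends to an exact many-body target. We also determine two limits of the method. A given set of controls confines only finitely many atoms when the relative dipolar strength is $\epsilon<1$. This capacity diverges as $(1-\epsilon)^{-2/3}|\ln(1-\epsilon)|^{1/3}$, with a prefactor that we obtain exactly. A long pattern of short period $a$, written across a gap $y_g$, needs a control density growing as $e^{2\pi y_g/a}$, and this exponent is attained.

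## I. Introduction

Dipole-dipole interactions (DDIs) couple quantum gases that do not touch [1]. In parallel tubes they produce correlated density patterns [2] and few-body bound states [3]. They have been observed between dysprosium layers 50 nm apart [4], and remote dipolar forces have been proposed for trapping excitons [5].

Nayak, Ghosh and Nath [6] proposed using this coupling to shape a Bose-Einstein condensate (BEC). They solved the Gross-Pitaevskii equations numerically for an untrapped target next to one, two or six controls, and found confined ground states with two to twelve peaks. Aperiodic arrangements were left as an outlook. Their work does not determine which profiles can be reached, how many atoms can be held, or how fine a pattern can be.

Related questions have been studied elsewhere. Shaped light yields programmable one-dimensional potentials [7], and linear programming yields magnetic films that generate prescribed trap lattices [8]. The capacity of a short-range well is known for contact interactions [9]. Existence and uniqueness of dipolar ground states are known for confining traps [10]. Here the sources are identical and of one sign, their potential integrates to zero, and nothing else holds the target.

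In this paper we answer the three questions analytically. The main result, Theorem 2, states that every density profile is reachable to any accuracy. Theorem 1 describes the confinement threshold, and Theorem 3 gives the optimal exponential cost of resolution. To our knowledge all three are new.

Section II defines the model. Section III treats axial confinement, Sec. IV arbitrary profiles, and Sec. V periodic patterns. Section VI gives a summary and the limitations.

## II. Setup and model

The target contains $N$ atoms in a tube along $z$. Each control contains $N_c$ atoms in a parallel tube at distance $y_0$, and is held by the axial potential $\lambda^2(z-z_j)^2/2$. The dipoles point along $z$, so the DDI is $g_d(1-3\cos^2\theta)/r^3$. The contact coupling is $g>0$, and $\epsilon=4\pi g_d/3g$. We set $\hbar=m=l_\perp=1$, where $l_\perp$ is the radial oscillator length. Unless stated otherwise, $0<\epsilon\le1$. The letters $C,c$ denote positive constants independent of the limit being taken.

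### A. Quasi-one-dimensional regime

In the quasi-one-dimensional (Q1D) regime the radial modes are frozen. With $n=|\psi|^2$ and $\int n=N$, the target energy is

$$E_V[\psi]=\int\left(\tfrac12|\psi'|^2+Vn\right)dz+\tfrac12\langle n,Un\rangle,\qquad V=W*\nu, \tag{1}$$

where $\nu\ge0$ is the line density of control atoms. The inter-tube kernel and its Fourier transform are

$$W(z)=g_d\left\langle\frac{\rho^2-2z^2}{(\rho^2+z^2)^{5/2}}\right\rangle_\rho,\qquad \hat W(k)=2g_dk^2\langle K_0(|k|\rho)\rangle_\rho . \tag{2}$$

The average runs over the transverse distance $\rho$ between a control atom and a target atom. We take the tubes to be strictly disconnected: the distribution of $\rho$ has bounded support, with lowest point $y_g>0$. For thin tubes $\rho=y_g=y_0$, and for Gaussian modes the assumption discards the exponentially small tails. Consequently,

$$\int W=0,\qquad \hat W(k)>0\ \ (k\ne0),\qquad \lim_{k\to\infty}k^{-1}\ln\hat W(k)=-y_g. \tag{3}$$

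Projecting the three-dimensional interaction on the Gaussian radial mode gives $U=u+\mathcal L$, where

$$u=\frac{g(1-\epsilon)}{2\pi},\qquad \hat{\mathcal L}(k)=2g_d\int_0^\infty\frac{k^2\,q\,e^{-q^2/2}}{k^2+q^2}\,dq . \tag{4}$$

The symbol $\hat{\mathcal L}$ is bounded and increases with $|k|$. For small $k$ it behaves as $2g_dk^2\ln(1/|k|)$. In real space,

$$\mathcal Ln=2g_dn-w*n,\qquad w(z)=g_d\int_0^\infty q^2e^{-q^2/2-q|z|}\,dq .$$

Here $0<w\le\min\{w(0),2g_d/|z|^3\}$ and $\int w=2g_d$. It follows that $\langle n,\mathcal Ln\rangle=\frac12\iint w(z-z')[n(z)-n(z')]^2$. Expanding the squares gives, for real $n\in L^2$ and bounded real $\eta$,

$$\langle\eta^2n,\mathcal Ln\rangle=\langle\eta n,\mathcal L(\eta n)\rangle-\tfrac12\iint w(z-z')[\eta(z)-\eta(z')]^2n(z)n(z'). \tag{5}$$

### B. Ground states

Atoms may escape along the tube, so we minimize Eq. (1) under the relaxed constraint $\int n\le N$. Since $U\ge0$ and $V$ vanishes at infinity, minimizing sequences are bounded in $H^1$ and the energy is weakly lower semicontinuous. A minimizer therefore exists. Its density is unique, because the energy of $\psi=\sqrt n$ is strictly convex in $n$, as in Ref. [10].

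Let $h=-\frac12\partial_z^2+V+Un$ be the mean-field Hamiltonian of this minimizer. We use three properties.

* **(a)** If $\psi\neq0$, it can be chosen positive. It is then the lowest eigenfunction of $h$, with eigenvalue $\mu\le0$.
* **(b)** If $\int n<N$, then $h\ge0$. Indeed, replacing $n$ by $n+t\phi^2$ changes the energy by at most $t\langle\phi,h\phi\rangle+O(t^2)$.
* **(c)** A ground state with $N$ confined atoms exists exactly when the relaxed minimizer has $\int n=N$. This is because missing atoms can be added far away at arbitrarily small energy cost.

The coupled ground state minimizes the total Gross-Pitaevskii energy over the target and all controls. With the target constraint relaxed, it exists by the same argument, since the harmonic traps give compactness for the controls. Its target component minimizes Eq. (1) for the actual control density $\nu$.

Tight traps suppress the back-action. All interaction kernels have bounded Fourier transforms, and $\int|\psi|^4\le\|\psi\|_2^3\|\psi'\|_2$ for each component. The total energy without the trap terms is therefore bounded below, uniformly in $\lambda$. Gaussian trial states give a total energy $O(\lambda)$. Each control thus has $\langle(z-z_j)^2\rangle=O(1/\lambda)$, and in every coupled minimizer of a fixed array,

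$$\Big\|V-N_c\sum_jW(\cdot-z_j)\Big\|_\infty=O(\lambda^{-1/2}). \tag{6}$$

## III. Axial confinement

### A. Point dipoles

A single target dipole feels a potential with zero integral, which is the marginal case of one-dimensional binding [11]. If $\Phi\not\equiv0$ is bounded and integrable with $\int\Phi=0$, then $-\frac12\partial_z^2+\Phi$ has states of negative energy.

To see this, define

$$\chi_R(z)=\max(1-|z|/R,\,0),$$

and choose a smooth, compactly supported $\theta$ with $\int\Phi\theta<0$. As $R\to\infty$, the energy of $\chi_R+t\theta$ tends to $2t\int\Phi\theta+O(t^2)$, which is negative for small $t>0$. One dipole is therefore always bound.

### B. Dipolar condensates

For a condensate, repulsion competes with this marginal binding. Fix a nonzero control density $\nu$ with finite mass and third moment, so that $|V|\le C(1+|z|)^{-3}$. Write $V_-=\max(-V,0)$, and define $f$ by

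$$\hat f=\hat\nu\,\hat W/\hat{\mathcal L}.$$

This transform is bounded and decays exponentially. Hence $f\in H^1$, $f\ne0$, and $\mathcal Lf=V$.

**Theorem 1.** *There is a capacity $N_*\in(0,\infty]$ such that a confined ground state exists if and only if $N\le N_*$. For $\epsilon=1$ it is infinite. For $\epsilon<1$ it is finite, and every confined ground state obeys*

$$(uN)^2\le2\pi^2\|V_-\|_\infty\left(1+2\|z^2V_-\|_\infty+N\|z^2w\|_\infty\right). \tag{7}$$

*For $\epsilon<1$ and large $t$, the capacity of $t\nu$ lies between $ct$ and $Ct$. As $\epsilon\uparrow1$ at fixed $g_d$ and $\nu$,*

$$N_*=[1+o(1)]\left[\frac{g_d\,\|f'\|_2^2}{2u^2}\ln\frac1u\right]^{1/3}. \tag{8}$$

*Proof.* Suppose the relaxed minimizer for some $N$ contains fewer than $N$ atoms. By convexity it is then the unique minimizer with no constraint on the atom number. Call its atom number $N_*$, and set $N_*=\infty$ if this never happens. Property (c) gives the threshold. A small multiple of the trial state of Sec. III A has negative energy, so $N_*>0$.

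Let $u=0$ and suppose $N_*<\infty$. The potential $\Phi=V+\mathcal Ln$ has zero integral, and $h\ge0$ by (b). Section III A then forces $\Phi=0$. The free Hamiltonian has no normalizable eigenfunction, which contradicts (a).

Let $u>0$, and put $Q=\int n^2$ and $Z=\int z^2n^2$. Multiplying $h\psi=\mu\psi$ by $\eta^2\psi$ and integrating gives

$$\tfrac12\int[(\eta\psi)']^2-\tfrac12\int\eta'^2n+\int\eta^2n\,(V+Un)=\mu\int\eta^2n\le0 .$$

The choice $\eta=1$ yields $uQ\le N\|V_-\|_\infty$. Next take $\eta=\min(|z|,T)$, use Eq. (5), and let $T\to\infty$:

$$uZ\le N\left(\tfrac12+\|z^2V_-\|_\infty\right)+\tfrac12\iint(z-z')^2w(z-z')\,n(z)n(z'). \tag{9}$$

This weighting follows the idea of Lieb's ionization bound [12]. By Cauchy-Schwarz, $N^2\le\pi(sQ+Z/s)$ for every $s>0$. Optimizing $s$ gives Carlson's inequality,

$$N^4\le4\pi^2QZ. \tag{10}$$

The double integral in Eq. (9) is at most $N^2\|z^2w\|_\infty$, so Eq. (7) follows. It implies $N_*<\infty$, and $N_*\le Ct$ for the density $t\nu$.

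For the lower bound, take a fixed, small $\theta$ supported where $V<0$. For large $t$, the state $\sqrt t\,\theta$ has energy at most $-ct^2$ in the potential $tV$. The minimum energy is at least $-t\|V_-\|_\infty N_*$, so $N_*\ge ct$. Equation (8) is proved in Sec. III C. ∎

The calculations of Ref. [6] use $g_d/g=50/210$, that is, $\epsilon\approx0.997$. They lie very close to the point where the capacity diverges, and Eq. (7) shows that this matters. Take one pointlike control with $\rho=y_0=6$ and $g_dN_c=g_dN=50$. Elementary maximization gives $\|V_-\|_\infty<0.047$ and $\|z^2V_-\|_\infty<4.3$. Also, $N\|z^2w\|_\infty\le200e^{-2}\sqrt{\pi/2}<34$. Confinement then requires $(uN)^2<41$, which fails for $gN\ge250$. Raising the scattering length by 20% from $gN=210$ thus makes it impossible to hold the whole target.

### C. Divergence of the capacity

Define

$$\Lambda=\ln(1/u),\qquad R=\sqrt{\Lambda/u},\qquad b=(u\Lambda)^{-1/6},$$

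so that $b^3uR=b^3\Lambda/R=1$. Completing the square shows that the state with $N_*$ atoms is the unconstrained minimizer of

$$X=\frac b2\left[\int\psi'^2+u\int n^2+\langle n+f,\mathcal L(n+f)\rangle\right].$$

Write $n(z)=b\,p_u(z/R)$. The second term becomes $\frac12\int p_u^2$. In the third, the rescaled symbol $(R^2/\Lambda)\hat{\mathcal L}(q/R)$ tends to $g_dq^2$, uniformly on compact sets not containing $q=0$. It is dominated by $Cq^2\ln(2+1/|q|)$. We show that the limiting functional is

$$Y[p]=\frac{\|f'\|_2^2}{8p(0)}+\frac12\int\left(p^2+g_dp'^2\right)dx .$$

At fixed $p(0)=p_0$, the integral term has minimum $\sqrt{g_d}\,p_0^2$. The unique minimizer of $Y$ is therefore

$$p_*(x)=p_0e^{-|x|/\sqrt{g_d}},\qquad p_0^3=\frac{\|f'\|_2^2}{16\sqrt{g_d}}. \tag{11}$$

*Upper bound.* Let $p=\theta^2$, with $\theta$ smooth, compactly supported, and equal to a nonzero constant near the origin. Such functions approximate $p_*$ in $H^1$. Use the trial density

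$$n(z)=p(z/R)\,[\,b-f(z)/p(0)\,].$$

Since $b^2/R\to0$, the kinetic term of $X$ tends to $\|f'\|_2^2/8p(0)$. Moreover, $n+f=bp(z/R)+\eta f$ with $\eta=1-p(z/R)/p(0)$. This $\eta$ vanishes for $|z|<cR$ and has slope $O(1/R)$. Equation (5) and $\mathcal Lf=V$ give

$$\langle\eta f,\mathcal L(\eta f)\rangle=\int\eta^2fV+O(R^{-2}\ln R)=o(1/b).$$

Thus $X\to Y[p]$, and $\limsup\min X\le Y[p_*]$.

*Lower bound.* For the true minimizers $X\le C$. Along a subsequence, $p_u$ converges weakly in $L^2$ to some $p$, while $f(Rx)/b\to0$ in $L^2$. By weak lower semicontinuity, the last two terms of $X$ contribute at least the integral term of $Y[p]$. In particular, $p\in H^1$.

Fix a bounded interval $J$ of the $z$ axis. Express the mean of $(n+f)/b$ over $J$ in Fourier space, and split the integral at $|k|=A/R$. The low frequencies converge to $\int_{-A}^A\hat p\,dq/2\pi$. By Cauchy-Schwarz with weight $\hat{\mathcal L}$, the high frequencies contribute at most

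$$\frac Cb\,\langle n+f,\mathcal L(n+f)\rangle^{1/2}\left(\frac R{A\Lambda}\right)^{1/2}\le\frac C{\sqrt A}$$

for small $u$. Letting $A\to\infty$ shows that the mean tends to $p(0)$. Since $\int\psi'^2\le C/b$, we obtain $n/b\to p(0)$ uniformly on $J$.

Next, $w>0$ and $\langle n+f,\mathcal L(n+f)\rangle\to0$ imply that the variance of $n+f$ on $J$ tends to zero. Hence $n'\to-f'$ on $J$ in the sense of distributions, and

$$\liminf\frac b2\int_J\psi'^2=\liminf\int_J\frac{n'^2}{8n/b}\ge\frac1{8p(0)}\int_Jf'^2 .$$

Enlarging $J$ gives $Y[p]\le\liminf X$. Together with the upper bound, this forces $p=p_*$.

*Atom number.* Let $N_p,Q_p,Z_p$ be the analogues of $N,Q,Z$ for $p_u$. Since $z^2w\le C/(1+|z|)$, splitting the double integral in Eq. (9) at $|z-z'|=R$ bounds it by $C(Q\ln R+N^2/R)$. After rescaling,

$$Z_p\le C\left(\frac{N_p}{b\Lambda}+Q_p+\frac{N_p^2}{\Lambda}\right).$$

As $Q_p$ is bounded, Eq. (10) shows that $N_p$ and $Z_p$ are bounded too. Therefore $\int_{|x|>A}p_u\le C/\sqrt A$, and weak convergence gives $N_*/bR\to\int p_*=2p_0\sqrt{g_d}$. Inserting Eq. (11) and $(bR)^3=\Lambda/u^2$ proves Eq. (8). ∎

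## IV. Density engineering of the target BEC

We now let the positions of the controls vary freely.

**Theorem 2.** *Fix $N$, $N_c$, the couplings and the tube separation. Let $n_0\ge0$ be any density with $\int n_0=N$, and let $\delta>0$. There are finitely many distinct positions $z_j$ such that, for all sufficiently large $\lambda$, the coupled system has a ground state with all $N$ target atoms confined. Every such ground state satisfies*

$$\int|n-n_0|\,dz<\delta N. \tag{12}$$

*The same conclusion holds, for every $\epsilon>0$, for the exact ground state of $N$ target bosons in the static field of sufficiently narrow controls.*

### A. Point dipoles

Inverting $V=W*\nu$ generally gives a source that changes sign, whereas a density cannot. However, $\int W=0$, so adding a uniform background to the source leaves the potential unchanged. It remains to replace the resulting infinite source by a finite array.

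Let $\sigma$ be a continuous line density with $0\le\sigma\le2B$ and infinite total mass. There are arbitrarily large $R$ for which $\int\chi_R\sigma$ is a multiple of $N_c$. Divide $[-R,R]$ into consecutive intervals that each carry mass $N_c$ of $\chi_R\sigma$. Place one pointlike control at the center of mass $z_j$ of each interval.

Let $D(z)$ be the cumulative mass of this array minus that of $\chi_R\sigma$. Then $|D|\le N_c$, and $D$ integrates to zero over each interval. Integrating by parts and using $|\chi_R'|\le1/R$, we obtain

$$\Big\|N_c\sum_jW(\cdot-z_j)-\chi_R\,(W*\sigma)-W'*D\Big\|_\infty\le\frac{2B}R\|zW\|_1 . \tag{13}$$

The discreteness error $W'*D$ is bounded by $N_c\|W'\|_1$, independently of $B$ and $R$.

**Lemma.** *Let $V_\infty$ be continuous, with $V_\infty\to\infty$ as $|z|\to\infty$. Put $A_0=N_c\|W'\|_1+1$. For each $H\ge1$ there is a finite array whose potential satisfies, for all large $\lambda$,*

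$$|V+H-\min(V_\infty,H)|\le\begin{cases}1/H,&|z|\le H,\\ A_0,&\text{for all }z.\end{cases} \tag{14}$$

*Proof.* The function $\min(V_\infty,H)-H$ is continuous and compactly supported. Approximate it uniformly, within $1/4H$, by a real $V_1$ whose Fourier transform is smooth and compactly supported away from $k=0$. This is done by smoothing the function and then cutting off its transform near zero and infinity.

By Eq. (3), $\hat r=\hat V_1/\hat W$ defines a bounded real function $r$. For $B\ge2\|r\|_\infty$, the density $\sigma=B+r$ is admissible, and $W*\sigma=V_1$.

Let $B\to\infty$ with $R\ge B^2$. The right side of Eq. (13) tends to zero, and $\chi_RV_1\to V_1$ uniformly. Intervals inside $|z|\le R/2$ have length at most $4N_c/B$. Since $D$ is bounded and has zero mean on each of them, $W'*D\to0$ pointwise. Its derivative is bounded by $N_c\|W''\|_1$, so the convergence is uniform on $[-H,H]$. Fix a large $B$ and apply Eq. (6). ∎

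The edges of the array can create unwanted wells. Equation (14) bounds their depth by $A_0$, while the depth $H$ of the designed well can be made as large as needed.

### B. Dipolar condensates

We now prove the first part of Theorem 2. By approximation in $L^1$, we may assume $n_0=\psi_0^2$, with $\psi_0$ smooth, positive, and proportional to $e^{-z^2/2}$ at large $|z|$. Choose

$$V_\infty=\frac{\psi_0''}{2\psi_0}-Un_0 , \tag{15}$$

which grows as $z^2/2$. For every $\psi$ with $N$ atoms and finite energy, integration by parts gives

$$E_{V_\infty}[\psi]-E_{V_\infty}[\psi_0]=\tfrac12\int n_0\,|(\psi/\psi_0)'|^2+\tfrac12\langle n-n_0,U(n-n_0)\rangle .$$

Thus $\psi_0$ is the unique ground state in $V_\infty$, up to a phase.

Let $V_H$ be any continuous potential that vanishes at infinity and obeys Eq. (14). Let $\psi_H$ be its relaxed minimizer, with density $n_H$. We have $V_H+H\le V_\infty+A_0$ and $\langle n_0,Un_H\rangle\le N\|Un_0\|_\infty$. Therefore

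$$\langle\psi_0,h\psi_0\rangle\le-HN+C .$$

This is negative for large $H$, so property (b) shows that all $N$ atoms are confined.

By minimality and dominated convergence,

$$E_{V_H+H}[\psi_H]\le E_{V_H+H}[\psi_0]\longrightarrow E_{V_\infty}[\psi_0]. \tag{16}$$

With Eq. (14), this bounds both $\|\psi_H'\|_2$ and $\int\min(V_\infty,H)\,n_H$. The second bound prevents loss of mass to infinity. A subsequence therefore converges strongly in $L^2$ and weakly in $H^1$. By lower semicontinuity and Fatou's lemma, its limit is a ground state in $V_\infty$. Uniqueness gives $\|n_H-n_0\|_1\to0$.

The family $V_H$ was arbitrary. Hence, for one sufficiently large $H$, Eq. (12) holds for every potential obeying Eq. (14). By the Lemma, this includes the self-consistent potential of the coupled system. ∎

### C. Beyond mean-field theory

For the second part, the target Hamiltonian is

$$\mathcal H_V=\sum_{i=1}^N\left[-\tfrac12\partial_i^2+V(x_i)\right]+\sum_{i<j}\left[(u+2g_d)\,\delta(x_i-x_j)-w(x_i-x_j)\right],$$

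where $x_i$ are the axial coordinates. The contact coefficient $u+2g_d=g(1+2\epsilon)/2\pi$ is positive, and $w$ is bounded. For confining $V$ the spectrum is discrete, and the ground state is nondegenerate by the Perron-Frobenius theorem.

We need a replacement for Eq. (15). We obtain it from the Legendre-transform method of density-functional theory [13], in the coarse-grained form due to Lammert [14]. Exact representability on a ring is treated in Ref. [15].

Let $\xi_1,\dots,\xi_K$ be the piecewise linear hat functions centered on a mesh of step $\tau$ covering $|z|\le1/\tau$. Put $P_j=\int\xi_jn_0$ and $V_v=z^2+\sum_jv_j\xi_j$. If $\mathcal E(v)$ is the ground-state energy in $V_v$, define the concave function

$$G(v)=\mathcal E(v)-v\cdot P .$$

Since $n_0>0$, the vector $P$ lies in the interior of the simplex $\{P_j\ge0,\ \sum_jP_j\le N\}$. Product states concentrated near a mesh point, or outside the mesh, give vectors arbitrarily close to its vertices. Fix $K+1$ such states whose vectors contain $P$ in the interior of their convex hull. Using them as trial states gives $G(v)\le C-c|v|$, so $G$ attains a maximum. There, the Hellmann-Feynman theorem shows that the ground-state density $n_v$ obeys

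$$\int\xi_j\,(n_v-n_0)=0\quad\text{for all }j. \tag{17}$$

Compare this ground state with the product state built from $\psi_0$. The terms containing $v$ cancel by Eq. (17). The kinetic energy $T$ and $\int z^2n_v$ are therefore bounded independently of $\tau$. The Hoffmann-Ostenhof inequality $\int[(\sqrt{n_v})']^2\le2T$ [16] then gives $\|n_v'\|_1\le C$.

By Eq. (17), $n_v-n_0$ vanishes somewhere in the support of each $\xi_j$. The mass outside the mesh is $O(\tau^2)$. Hence

$$\|n_v-n_0\|_1\le4\tau\|n_v'-n_0'\|_1+C\tau^2\le C\tau .$$

Fix a small $\tau$ and apply the Lemma with $V_\infty=V_v$.

Outside a sufficiently large box in configuration space, at least one particle feels a potential $V_H+H\ge H-1$. Persson's theorem [17] identifies the bottom of the essential spectrum with the limiting infimum of the energy outside such boxes. For $\mathcal H_{V_H+H}$, this bottom is therefore at least $H-C$. The ground state in $V_\infty$ has bounded trial energy, so an $N$-body bound state exists for large $H$. The compactness argument of Eq. (16), now in $H^1(\mathbb R^N)$, shows that its density tends to $n_v$ in $L^1$. This completes the proof of Theorem 2. ∎

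## V. Periodic patterns

The field of a periodic source decays exponentially with distance, as is familiar from magnetic lattices. That fact alone does not limit what an optimized aperiodic array can do to a finite stretch of a nonlinear condensate. We now prove a bound that covers every array.

We say that the target carries a *pattern* of period $a$, half-length $\ell$ and contrast $\mathcal C\in(0,1)$ if

$$\frac{n(ja)-n(ja\pm a/2)}{n(ja)+n(ja\pm a/2)}\ge\mathcal C\qquad\text{for all integers }j\text{ with }|ja|\le\ell .$$

We measure its cost by $\mathcal B$, the largest number of control atoms in any axial window of length $y_g$. Let $\mathcal B_{\min}(a)$ be the infimum of $\mathcal B$ over all arrays and all coupled ground states that carry the pattern.

**Theorem 3.** *At fixed $N$, $N_c$, $\ell$, $\mathcal C$ and couplings,*

$$2\pi y_g\left(1-e^{-\pi\ell/2y_g}\right)\le\liminf_{a\to0}\,a\ln\mathcal B_{\min}\le\limsup_{a\to0}\,a\ln\mathcal B_{\min}\le2\pi y_g . \tag{18}$$

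The bounds coincide as $\ell\to\infty$. They already differ by less than 1% at $\ell=3y_g$.

*Proof of the lower bound.* We show that the pattern forces many sign changes of a shifted potential, and then use analyticity. Put

$$\beta=\sqrt{\frac{1-\mathcal C}{1+\mathcal C}},\qquad\Delta=\frac{1-\beta}{a^2},\qquad I=\lfloor\ell/a\rfloor .$$

For $-I\le j<I$, let $t_j$ minimize $\psi$ on $[ja,(j+1)a]$. It is an interior point, so $\psi''(t_j)\ge0$. Also, $n(t_j)\le N/a$.

Let $M$ be the maximum of $\psi$ on $[t_{j-1},t_j]$. This interval contains $ja$ and has length at most $2a$, and $\psi\le\beta M$ at its ends. Let $\kappa$ be the maximum of $-\psi''/\psi$ there, which is positive. Then $\psi''\ge-\kappa M$, and comparison with a parabola gives $M\le\beta M+\kappa Ma^2/2$. Hence $\psi''/2\psi\le-\Delta$ at some $s_j\in(t_{j-1},t_j)$.

The stationary equation reads

$$V-\mu=\frac{\psi''}{2\psi}-(u+2g_d)\,n+w*n,\qquad 0\le w*n\le w(0)N .$$

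For small $a$, both $(u+2g_d)N/a$ and $w(0)N$ are below $\Delta/4$. The function $F=V-\mu+\Delta/2$ then satisfies $F(t_j)\ge\Delta/4$ and $F(s_j)\le-\Delta/4$. It has at least two zeros in each interval $(t_{j-1},t_j)$. Counting on both sides of $t_0$, we can assign to each $j=2,\dots,I$ four zeros within distance $ja$ of $t_0$, using no zero twice.

Fix $y<y_g$. By Eq. (2), $W$ is analytic in the strip $|\mathrm{Im}\,z|\le y$, where $|W|\le C_y(1+|\mathrm{Re}\,z|)^{-3}$. Summing over windows gives $|V|\le C_y'\mathcal B$ in the strip. Since $F$ has a zero, $|F|\le2C_y'\mathcal B$ there.

The map $z\mapsto\tanh[\pi(z-t_0)/4y]$ sends the strip to the unit disk. Jensen's inequality for the zeros of a bounded analytic function gives

$$\frac\Delta4\le|F(t_0)|\le2C_y'\mathcal B\prod_{j=2}^I\tanh^4\frac{\pi ja}{4y}.$$

Take logarithms and bound the sum by an integral. This yields

$$\liminf_{a\to0}a\ln\mathcal B_{\min}\ge4\int_0^\ell\ln\coth\frac{\pi z}{4y}\,dz=\frac{16y}\pi\sum_{j\ \rm odd}\frac{1-e^{-j\pi\ell/2y}}{j^2}.$$

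The right side is at least $2\pi y(1-e^{-\pi\ell/2y})$. Letting $y\uparrow y_g$ proves the lower bound.

*Proof of the upper bound.* Let $\varphi_s>0$ be the $2\pi$-periodic ground state of the Mathieu operator $-\frac12\partial_x^2-s\cos x$, with energy $e(s)$. The function $e$ is concave, with $e(0)=0$ and $e(s)<0$ for $s>0$. The state $\varphi_s$ is even, decreases on $[0,\pi]$, and concentrates at $x=0$ as $s\to\infty$. We can therefore fix $s$ with $\varphi_s(\pi)/\varphi_s(0)<\beta$.

Put $k=2\pi/a$, and apply the construction of Sec. IV A to

$$\sigma=B(1-\cos kz),\qquad B=sk^2/\hat W(k),\qquad R\ge B .$$

For large $\lambda$, Eqs. (6) and (13) give

$$V=-sk^2\chi_R\cos kz+O(1)$$

uniformly in $z$. The cost is $\mathcal B=O(B)$, and $a\ln B\to2\pi y_g$ by Eq. (3). It remains to show that the pattern appears.

The relaxed minimizer has nonpositive energy, so $\|\psi'\|_2=O(k)$. Hence $\|n\|_\infty\le\sqrt N\|\psi'\|_2=O(k)$ and $\|Un\|_\infty=O(k)$.

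The bottom of the spectrum of $h$ is $k^2[e(s)+o(1)]$. For the upper estimate, use the trial state $\theta(z)\varphi_s(kz)$ with a fixed cutoff $\theta$. For the lower estimate, localize to unit intervals with a smooth partition of unity, which costs $O(1)$ in energy [17]. On each interval $\chi_R$ equals a constant $\gamma\in[0,1]$ up to $O(1/R)$, and $e(\gamma s)\ge e(s)$ by concavity. Properties (a) and (b) now show that all atoms are confined and that $\mu/k^2\to e(s)$.

Choose any sites $z_a\in a\mathbb Z$ with $|z_a|\le\ell$, and set $\phi_a(x)=\psi(z_a+x/k)/\psi(z_a)$. Its logarithmic derivative $q$ obeys $|q'+q^2|\le C$ on the whole line. This forces $|q|\le\sqrt C$, since otherwise $q$ would diverge at a finite point. Subsequences of $\phi_a$ therefore converge locally uniformly to positive solutions of the Mathieu equation at energy $e(s)$.

The general solution at that energy is $\varphi_s\,(c_1+c_2\int_0^x\varphi_s^{-2})$. It is positive on the whole line only if $c_2=0$. Thus

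$$\frac{\psi(z_a\pm a/2)}{\psi(z_a)}\longrightarrow\frac{\varphi_s(\pi)}{\varphi_s(0)}<\beta .$$

The sites were arbitrary, so the convergence is uniform over them. The pattern is present for all sufficiently small $a$. ∎

## VI. Summary and outlook

The patterns found in Ref. [6] are special cases of a general property. Finitely many identical, tightly trapped controls can confine an untrapped target and give it any density profile, to any accuracy. For a fixed set of controls, confinement ends at a capacity that is finite for $\epsilon<1$ and diverges according to Eq. (8). For long, fine patterns, the optimal control density grows with exponent $2\pi y_g/a$, and no aperiodic arrangement lowers that exponent.

These are theorems about the Q1D model with disconnected tubes. Theorems 1 and 3 are mean-field statements, and quantum fluctuations may cut off the divergence in Eq. (8). High accuracy calls for many closely spaced and tightly trapped controls. In an experiment, radial excitation, tunneling between controls and atom loss will eventually set the limit. Theorem 3 shows that high control densities are unavoidable for fine patterns, and that narrowing the gap reduces them exponentially.

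Two questions remain open: the smallest total number of controls needed for a given profile and accuracy, and the extension to targets with active radial motion.
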